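# Exact bounds on the triplet fermions in type-III seesaw and their consequences for collider searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the type-III seesaw, $SU(2)_L$ triplet fermions generate the light neutrino masses, and the same couplings govern their decays. The light-heavy mixings allowed by the oscillation data have mostly been mapped by parameter scans or enclosed by necessary inequalities. We derive sharp boundaries analytically. For three or more triplets of arbitrary masses, three linear inequalities are necessary and sufficient for a set of total mixings, and hence of decay widths, to occur. We also find the exact lower boundary of the three flavor mixings and, for three triplets, the largest branching fraction into each flavor at a given lifetime. For three exactly degenerate triplets, the widths of the neutral states obey an interlacing condition and fix the Casas-Ibarra matrix up to signs. At a mass of 1 TeV, one of these states has a decay length of at least 3 μm even at large mixing. If the lightest neutrino is massless and all three states decay, their average electron fraction lies in 0.11–0.22 for the normal hierarchy and in 0.33–0.65 for the inverted one.

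## I. INTRODUCTION

Neutrino oscillations require at least two massive neutrinos, which the Standard Model (SM) does not provide. Such masses are described by the Weinberg operator [1]. One of its tree-level origins is the type-III seesaw [2], which adds triplet fermions of zero hypercharge. Triplets near the TeV scale are pair produced through their gauge interactions. Their mixings with the SM leptons then fix their lifetimes and the flavors into which they decay [3].

The Casas-Ibarra parametrization [4] expresses these mixings through a complex orthogonal matrix $O$, and it was applied to triplets in [5]. Das and Mandal [6] scanned over $O$ for three degenerate triplets and displayed the mixings, branching ratios and decay lengths against the lightest neutrino mass. For complex $O$ they found no particular pattern. The dependence of the LHC limits on $O$ was studied in [7], and a global fit of the upper limits on the mixings was given in [8].

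The type-I seesaw has the same algebra, and more is known there analytically. The total mixing of one heavy state was bounded from below in [9]. Engelhard, Grossman and Nir [10] found linear inequalities for two heavy states and several necessary conditions for three. Lower bounds were surveyed in [11], where it was shown that any single mixing element can vanish. For three heavy states the flavor ratios were mapped numerically in [12, 13], and [13] gave the ratios of the total mixings at leading order for large mixing. The factorization of $O$ used below appears in [14], together with the observation that one heavy direction can remain weakly coupled. Lifetimes of nearly degenerate states were studied in models with flavor symmetries in [15]. A test of the number of heavy states based on grouped flavor strengths was recently proposed in [16].

In this paper we prove bounds that hold for every $O$, and we construct the couplings that reach them. In particular, we replace the conditions of [10] on the total mixings by necessary and sufficient ones. We also obtain a formula for the largest flavor fractions scanned in [6, 12, 13], and we solve for the neutral lifetimes in the degenerate model of [6].

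Sec. II describes the model. We derive the allowed mixings in Sec. III and the branching ratios in Sec. IV. Displaced decays are treated in Sec. V and the relation to the experimental limits in Sec. VI. Sec. VII concludes.

## II. MODEL

We add $n\ge3$ triplets $\Psi_i$, with components $\Sigma_i^0$ and $\Sigma_i^\pm$. In the conventions of [6],

$$-\mathcal L\supset \tfrac12 M_i\,\mathrm{Tr}(\overline\Psi_i\Psi_i^c)+\sqrt2\,\overline{\ell_L}\,Y_D^\dagger\Psi H+\text{h.c.}\tag{1}$$

The light-heavy mixing is $V=M_DM^{-1}$, where $M_D=Y_D^Tv/\sqrt2$ and $v=246$ GeV. As in [6], we use the tree-level seesaw relation at leading order in $V$. Defining $Z=V\sqrt M$ and dropping an overall sign, it reads

$$ZZ^T=m_\nu=U^*DU^\dagger,\qquad D=\mathrm{diag}(m_1,m_2,m_3),\tag{2}$$

with $U$ the PMNS matrix. We take $m_1<m_2<m_3$ for both the normal hierarchy (NH) and the inverted hierarchy (IH), and order the columns of $U$ accordingly. For IH our labels $(1,2,3)$ are the conventional $(3,1,2)$.

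For $n=3$ the general solution of Eq. (2) is [4]

$$Z=U^*\sqrt D\,O,\qquad OO^T=\mathbb 1 .\tag{3}$$

This includes $m_1=0$. In that case the first row of $U^TZ$ is a null vector orthogonal to two orthonormal vectors of $\mathbb C^3$, so it vanishes.

We study the total mixing of each triplet and of each flavor,

$$x_i=M_i\sum_\ell|V_{\ell i}|^2=\sum_\ell|Z_{\ell i}|^2,\qquad d_\ell=\sum_iM_i|V_{\ell i}|^2=\sum_i|Z_{\ell i}|^2 .\tag{4}$$

The triplets are labeled so that $x_1\le\dots\le x_n$, and we write

$$T=\sum_ix_i=\sum_\ell d_\ell,\qquad \sigma=m_1+m_2+m_3,\qquad t=\tfrac12(T-\sigma).\tag{5}$$

Summing the $W$, $Z$ and Higgs modes [3, 6] gives

$$\Gamma(\Sigma^0_i)=\kappa(M_i)\,x_i,\qquad \kappa(M)=\frac{M^2}{16\pi v^2}\,(2f_W+f_Z+f_h).\tag{6}$$

Here $f_{W,Z}=(1-r_{W,Z})^2(1+2r_{W,Z})$, $f_h=(1-r_h)^2$ and $r_X=M_X^2/M^2$. The width of $\Sigma_i^\pm$ is the same, plus a mixing-independent term from $\Sigma^\pm\to\Sigma^0$ transitions.

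Eq. (6) applies directly when the mass splittings are much larger than the widths, which we call the split case. Exact degeneracy is treated in Sec. III C.

All numbers below are evaluations of the formulas with solar and atmospheric splittings $7.4\times10^{-5}$ eV$^2$ and $2.5\times10^{-3}$ eV$^2$, $\sin^2\theta_{12}=0.31$ and $\sin^2\theta_{13}=0.022$. For $m_1=0$ this gives $(m_2,m_3)=(8.6,\,50)$ meV for NH and $(49.25,\,50)$ meV for IH.

## III. BOUNDS ON THE MIXING ANGLES FOR GENERAL YUKAWA COUPLINGS

We write $s_j(A)$ for the ordered singular values of a matrix $A$, and $\|A\|_1=\sum_js_j(A)$ for its trace norm.

### A. Total mixing of each triplet

Numbers $0\le x_1\le\dots\le x_n$ arise from a solution of Eq. (2) **if and only if**

$$T\ge m_1+m_2+m_3,\qquad T-2x_n\ge m_1+m_2-m_3,\qquad T-x_n-x_{n-1}\ge m_1 .\tag{7}$$

This holds for any triplet masses and any fixed $U$. For three triplets it takes the form

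$$x_1\ge m_1,\qquad x_1+x_2\ \ge\ m_1+m_2+|x_3-m_3| .\tag{8}$$

To show necessity we use Mirsky's inequality [17], $\|A-B\|_1\ge\sum_j|s_j(A)-s_j(B)|$. Let $z_i$ be the columns of $Z$, so that $m_\nu=\sum_iz_iz_i^T$. The matrix $z_iz_i^T$ has singular values $(0,0,x_i)$. For any set $I$ of triplets, the triangle inequality and Mirsky's inequality give

$$\sum_{i\notin I}x_i\ \ge\ \Big\|m_\nu-\sum_{i\in I}z_iz_i^T\Big\|_1\ \ge\ \sum_j\Big|m_j-s_j\Big(\sum_{i\in I}z_iz_i^T\Big)\Big| .\tag{9}$$

The empty set gives the first condition in Eq. (7). The set $I=\{n\}$ gives $T-x_n\ge m_1+m_2+|x_n-m_3|$, which implies the second. For $I=\{n-1,n\}$ the subtracted matrix has rank at most two. Its smallest singular value vanishes, which gives the third.

To show sufficiency, suppose that Eq. (7) holds. Then $t\ge0$, and we can define $\beta$ by $\sinh^2\beta=t/(m_2+m_3)$. Consider

$$Z_0=U^*\sqrt D\begin{pmatrix}1&0&0\\0&\cosh\beta&i\sinh\beta\\0&-i\sinh\beta&\cosh\beta\end{pmatrix},\tag{10}$$

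extended by $n-3$ zero columns. It solves Eq. (2), and

$$\mathrm{Re}\,Z_0^\dagger Z_0=\Lambda=\mathrm{diag}(m_1,\ m_2+t,\ m_3+t,\ 0,\dots,0).\tag{11}$$

For any real orthogonal $R$, the matrix $Z_0R$ is also a solution, with total mixings $(R^T\Lambda R)_{ii}$.

Horn's theorem [18] states that a real symmetric matrix with prescribed eigenvalues and diagonal exists if the two have equal sums and, for each $k$, the $k$ largest diagonal entries sum to at most the $k$ largest eigenvalues. Here both sums equal $T$. The cases $k=1,2$ require

$$x_n\le m_3+t,\qquad x_n+x_{n-1}\le T-m_1 ,$$

which are the last two conditions of Eq. (7). The cases $k\ge3$ follow from $x_i\ge0$. The required $R$ therefore exists.

The region (8) is strictly smaller than the one enclosed in [10]. For $m_1=0$, the point $x=(100,100,300)$ meV satisfies all the inequalities between the $x_i$ and $m_j$ given there, but it violates Eq. (8) in both hierarchies. At large mixing those inequalities allow $x_3$ up to about $(\sqrt{x_1}+\sqrt{x_2})^2$. The true limit is $x_1+x_2+m_3-m_2-m_1$, whose leading term agrees with [13].

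### B. Total mixing of each flavor

We now fix $m_\nu$, including its phases. For weights $c_\ell\ge0$ let $C=\mathrm{diag}(c_e,c_\mu,c_\tau)$. Let $\mathcal F$ be the set of $d=(d_e,d_\mu,d_\tau)$ satisfying

$$\sum_\ell c_\ell d_\ell\ \ge\ N(c)\equiv\big\|\sqrt C\,m_\nu\sqrt C\big\|_1\qquad\text{for all }c_\ell\ge0 .\tag{12}$$

We show the following.

1. For every $n$, all solutions of Eq. (2) have $d\in\mathcal F$.
2. For $n\ge4$, every point of $\mathcal F$ is attained.
3. For $n=3$, upper limits $d_\ell\le\bar d_\ell$ can be met simultaneously if and only if $\bar d\in\mathcal F$.

Thus $\mathcal F$ gives the exact seesaw floor in flavor space, and adding triplets beyond three cannot lower it. The first statement is elementary and we claim no priority for it. The substance lies in the two converses. We have not compared these statements in detail with the conditions of [16].

Take the Takagi factorization [19] $\sqrt C\,m_\nu\sqrt C=Q\,\mathrm{diag}(s_j)\,Q^T$, with $Q$ unitary. The matrix $X=Q^\dagger\sqrt C\,Z$ obeys $XX^T=\mathrm{diag}(s_j)$, so

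$$c\cdot d=\sum_{j,i}|X_{ji}|^2\ \ge\ \sum_{j,i}X_{ji}^2=N(c).\tag{13}$$

This proves the first statement.

Equality in Eq. (13) requires $X$ to be real, and then $\sqrt C\,ZZ^\dagger\sqrt C=Q\,\mathrm{diag}(s_j)\,Q^\dagger$. For strictly positive weights the minimizing $d$ is therefore unique. Three triplets attain it, with

$$Z=C^{-1/2}\,Q\,\mathrm{diag}(\sqrt{s_j}).\tag{14}$$

Let $\mathcal A$ be the set of $d$ attained with any number of triplets. Let $G$ be the real $6\times6$ Gram matrix of the rows of $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$. Both $ZZ^T$ and $d$ are linear in $G$, and every positive semidefinite $G$ of rank $r$ comes from a $Z$ with $r$ columns. Hence $\mathcal A$ is convex. It is also closed, because $\mathrm{tr}\,G=T$ keeps $G$ bounded when $d$ is bounded. Finally, appending two columns $z$ and $iz$ leaves $m_\nu$ unchanged, so any $d_\ell$ can be increased freely.

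It follows that $\mathcal A$ is the intersection of the half-spaces $c\cdot d\ge\inf_{\mathcal A}c\cdot d'$ with $c_\ell\ge0$. By Eqs. (13) and (14), this infimum lies between $N(c)$ and $N(c+\varepsilon(1,1,1))$ for every $\varepsilon>0$. By continuity it equals $N(c)$, and so $\mathcal A=\mathcal F$.

For the second statement we use Barvinok's theorem [20]. Suppose an affine subspace of codimension $\binom{r+2}{2}$ in the real symmetric $k\times k$ matrices, with $r\ge1$ and $k\ge r+2$, meets the positive semidefinite cone in a nonempty bounded set. Then that set contains a matrix of rank at most $r$. Fixing $m_\nu$ and $d$ imposes $12+3=\binom62$ independent real linear conditions on $G$. The theorem applies with $k=6$ and $r=4$, so four triplets suffice.

For the third statement, necessity follows from the first. Conversely, let $\bar d\in\mathcal F$, and minimize

$$\Phi_k(d)=\sum_\ell e^{k(d_\ell-\bar d_\ell)},\qquad k>0,$$

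over $\mathcal F$. The minimum exists because $\mathcal F$ is closed and $d_\ell\ge0$. At the minimizer $d^{(k)}$ the gradient $c$ has strictly positive entries, and by convexity $d^{(k)}$ also minimizes $c\cdot d$ on $\mathcal F$. It is therefore realized by a three-triplet solution (14). Since $\Phi_k(d^{(k)})\le\Phi_k(\bar d)=3$, we have $d^{(k)}_\ell\le\bar d_\ell+(\ln3)/k$. These $3\times3$ solutions stay bounded as $k\to\infty$, and a subsequence converges to a solution with $d_\ell\le\bar d_\ell$.

For the two flavors best measured at colliders, Eq. (12) can be solved explicitly. Set $c_\tau=0$ and use $\|A\|_1^2=\mathrm{tr}A^\dagger A+2|\det A|$ for $2\times2$ matrices. Then $(c\cdot d)^2-N(c)^2$ is a quadratic form in $(c_e,c_\mu)$. It is nonnegative on the positive quadrant exactly when $d_e\ge|m_{ee}|$, $d_\mu\ge|m_{\mu\mu}|$ and

$$d_ed_\mu+\sqrt{(d_e^2-|m_{ee}|^2)(d_\mu^2-|m_{\mu\mu}|^2)}\ \ge\ |m_{e\mu}|^2+|m_{ee}m_{\mu\mu}-m_{e\mu}^2| ,\tag{15}$$

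where $m_{\ell\ell'}$ are the entries of $m_\nu$. These conditions describe the closure of the projection of $\mathcal F$ on the $(d_e,d_\mu)$ plane.

### C. Three degenerate triplets

The model of [6] has $M_i=M$. A real rotation $Z\to ZR$ is then a field redefinition, so we must first identify the states with definite lifetimes.

The self-energy of the Majorana fermions $\Sigma^0_i$ receives a lepton contribution proportional to $Z^\dagger Z$, and an antilepton contribution proportional to its transpose with the same coefficient. We work to second order in $Y_D$ and neglect the charged lepton masses. The mass splitting and the decay matrix are then both multiples of

$$S=\mathrm{Re}\,Z^\dagger Z=\mathrm{Re}\,O^\dagger DO .\tag{16}$$

Thus Eq. (6) holds with $x_i$ the eigenvalues of $S$. The role of this change of basis is discussed in [11, 15]. The mass correction of $\Sigma^\pm$ also involves $\mathrm{Im}\,Z^\dagger Z$, so our statements on exact degeneracy concern the neutral states.

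Numbers $x_1\le x_2\le x_3$ are the eigenvalues of $S$ for some $O$ **if and only if**

$$x_1-t\ \le\ m_1\ \le\ x_2-t\ \le\ m_2\ \le\ x_3-t\ \le\ m_3 .\tag{17}$$

To derive this we use the polar decomposition $O=PR$ [14, 21]. Here $R$ is real orthogonal and

$$P=uu^T+\cosh\beta\,(\mathbb 1-uu^T)+i\sinh\beta\,J,\qquad Jy=u\times y,\tag{18}$$

with $u$ a real unit vector. The eigenvalues of $S$ are those of $\mathrm{Re}\,PDP$. In a real orthonormal frame with third axis $u$, write

$$D=\begin{pmatrix}D_\perp&b\\b^T&\sigma-\rho\end{pmatrix},\qquad \rho=\mathrm{tr}D_\perp .$$

In this frame $J^TDJ=\mathrm{diag}(\rho\mathbb 1-D_\perp,\,0)$, and therefore

$$\mathrm{Re}\,PDP=\begin{pmatrix}D_\perp+\rho\sinh^2\!\beta\ \mathbb 1&b\cosh\beta\\b^T\cosh\beta&\sigma-\rho\end{pmatrix}.\tag{19}$$

The trace gives $t=\rho\sinh^2\beta$. With $K=\sigma\mathbb 1-D$, which is positive definite, and $\Delta=\mathrm{diag}(1,1,\cosh\beta)$, Eq. (19) becomes

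$$(\sigma+t)\mathbb 1-\mathrm{Re}\,PDP=\Delta K\Delta .$$

The right side has the same eigenvalues as $K^{1/2}\Delta^2K^{1/2}=K+ww^T$, where $w=\sinh\beta\,K^{1/2}u$. Also $|w|^2=\rho\sinh^2\beta=t$. We conclude that

$$S\ \text{ has the eigenvalues of }\ D+|w|^2\,\mathbb 1-ww^T .\tag{20}$$

Every $w\in\mathbb R^3$ occurs, since $K$ is invertible. Eq. (20) has the form of the parallel-axis theorem for an inertia tensor.

The numbers $x_i-t$ are thus the eigenvalues of $D-ww^T$. Subtracting a positive rank-one matrix gives eigenvalues that interlace the original ones from below [19], and this is Eq. (17).

Conversely, given Eq. (17), define in the light mass basis

$$w_j^2=\frac{\prod_i\,(m_j+t-x_i)}{\prod_{k\ne j}(m_j-m_k)} .\tag{21}$$

Interlacing makes each right side nonnegative. The monic cubics $\det(y\mathbb 1-D+ww^T)$ and $\prod_i(y+t-x_i)$ agree at $y=m_1,m_2,m_3$, so they are identical. Comparing traces gives $|w|^2=\sigma-T+3t=t$. Eq. (20) then returns the prescribed $x_i$.

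Eq. (21) also solves the inverse problem. For known light masses, the three lifetimes determine $\beta$ and $u$ up to signs, and these are all the physical parameters in $O$.

Three consequences will be used below:

$$x_i\ge m_i\quad(i=1,2,3),\qquad x_1\le m_3,\qquad x_3-x_2\le m_3-m_1 .\tag{22}$$

The first holds because $|w|^2\mathbb 1-ww^T$ is positive semidefinite, and it is saturated at $w=0$. The other two follow from Eq. (17) and the identity $x_1=\sigma-(x_2-t)-(x_3-t)$. They are saturated by sufficiently large $w$ along the third and second axes, respectively. The weakly coupled direction noticed in [14] is therefore present for every $O$, with total mixing at most $m_3/M$.

## IV. BRANCHING RATIOS OF THE TRIPLET FERMIONS FOR ARBITRARY ORTHOGONAL MATRICES

In this section $n=3$. The fraction of the two-body leptonic decays of $\Sigma_i$ that carry flavor $\ell$ is $B_{\ell i}=|Z_{\ell i}|^2/x_i$. For example, $\mathrm{BR}(\Sigma^0_i\to\ell^\pm W^\mp)\simeq B_{\ell i}/2$. We fix $\ell$ and write $q_j=|U_{\ell j}|^2>0$.

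### A. Individual branching ratios

Let $m_1>0$, and consider a split triplet with $x_i=x>m_1$. We maximize $B_{\ell i}$ over $O$ and the Majorana phases.

The weights $p_j=m_j|O_{ji}|^2/x$ sum to one. The condition $\sum_jO_{ji}^2=1$ says that four segments of lengths

$$l_0=1/x,\qquad l_j=p_j/m_j\quad(j=1,2,3)\tag{23}$$

close in the complex plane, so that none exceeds the sum of the others. Conversely, closing lengths define a vector $o$ with $o^To=1$, and any such vector can be completed to a complex orthogonal matrix. From Eq. (3),

$$\sqrt{B_{\ell i}}\le\sum_j\sqrt{q_jp_j},\tag{24}$$

and the two Majorana phases can always be chosen to give equality.

If the lengths close at $p=q$, the maximum is one. Otherwise exactly one of them, $l_k$, is too long at $p=q$. Set $\varsigma_k=-1$, set the other three $\varsigma$ to $+1$, and define $a_j=\varsigma_0/x+\varsigma_j/m_j$. The exact maximum is then

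$$B_\ell^{\max}(x)=\min_\lambda g(\lambda),\qquad g(\lambda)=\sum_j\frac{q_j}{1-\lambda a_j},\qquad 0\le\lambda<\frac1{\max_ja_j}.\tag{25}$$

To prove this, note that the closure condition for side $k$ reads $\sum_ja_jp_j\ge0$. The Cauchy-Schwarz inequality gives

$$\Big(\sum_j\sqrt{q_jp_j}\Big)^2\le g(\lambda)\sum_j(1-\lambda a_j)p_j\le g(\lambda).$$

For attainability, observe that $g'(0)=\sum_jq_ja_j<0$. Some $a_j$ is positive because $x>m_1$, so $g$ diverges at the upper end of the interval. The minimum is therefore interior. At that point choose

$$p_j=\frac{q_j}{g\,(1-\lambda a_j)^2}.$$

Then $\sum_ja_jp_j=g'/g=0$, $\sum_jp_j=1$ and $\sum_j\sqrt{q_jp_j}=\sqrt g$. Side $k$ equals the sum of the other three, so the segments close and the bound is reached.

### B. Total branching ratios

The fraction $F_\ell=d_\ell/T$ is the flavor share of the summed width when the masses are equal. Its supremum over $O$ and the Majorana phases is

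$$\sup F_\ell=B_\ell^{\max}(\infty),\tag{26}$$

which means the result of Sec. IV A with $l_0=0$.

With $l_0=0$, that derivation gives the largest flavor-$\ell$ fraction of the vector $U^*\sqrt D\,\xi$ over all null vectors, $\xi^T\xi=0$. The six null vectors $\xi_\alpha=(e_j\pm ie_k)/2$, $j<k$, satisfy $\sum_\alpha\xi_\alpha\xi_\alpha^\dagger=\mathbb 1$, and each $O\xi_\alpha$ is again null. Hence

$$d_\ell=\sum_\alpha|(Z\xi_\alpha)_\ell|^2\le B_\ell^{\max}(\infty)\sum_\alpha|Z\xi_\alpha|^2=B_\ell^{\max}(\infty)\,T .$$

Conversely, any null vector $\xi$ is the eigenvector of $P$ with eigenvalue $e^\beta$ for a suitable axis $u$. As $\beta\to\infty$,

$$ZZ^\dagger/T\to\theta\theta^\dagger,\qquad\theta=U^*\sqrt D\,\xi\,\big/\,|\sqrt D\,\xi| ,\tag{27}$$

so the bound is approached.

For electrons in NH, Eq. (26) gives $\sup F_e=0.43$, $0.64$ and $0.93$ at $m_1=0.1$, $1$ and $10$ meV. The minima lie at $\lambda\simeq1.1$, $2.2$ and $3.1$ meV. As $m_1\to0$ the bound tends to $1-q_1=0.33$.

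### C. Average branching ratios of degenerate triplets

Gauge production populates the three neutral states equally. A sample that counts their decays at all distances therefore measures the average $\bar B_\ell=\frac13\sum_iB_{\ell i}$, as in [7]. For exact degeneracy this average must be taken in the eigenbasis of $S$. We assume $x_1>0$, so that all three states decay. Then

$$3\bar B_\ell=E_{\ell\ell},\qquad E=ZS^{-1}Z^\dagger .$$

The matrix $E$ has the same eigenvalues as $S^{-1/2}Z^\dagger ZS^{-1/2}=\mathbb 1+iA$, where $A$ is real and antisymmetric. These eigenvalues are $1$ and $1\pm a$ for some $a\ge0$. Their product is $|\det Z|^2/\det S=m_1m_2m_3/(x_1x_2x_3)$. Therefore

$$|3\bar B_\ell-1|\ \le\ a=\sqrt{1-\frac{m_1m_2m_3}{x_1x_2x_3}} .\tag{28}$$

The lifetimes thus limit the departure from flavor democracy. In particular, **no flavor can take more than $2/3$ of the decays**.

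For $m_1=0$, the matrix $E$ annihilates the first column $v_1$ of $U^*$. Its eigenvalues on the orthogonal plane are $1$ and $2$, so

$$\tfrac13(1-q_1)\le\bar B_\ell\le\tfrac23(1-q_1).\tag{29}$$

Both ends are sharp. In the limit (27), Eq. (17) gives $T/x_3\to2$. Since $2\cdot\mathbb 1\ge E\ge ZZ^\dagger/x_3$, it follows that $E\to\mathbb 1-v_1v_1^\dagger+\theta\theta^\dagger$. The components $\xi_2,\xi_3$ can be chosen freely, with $\xi_1$ fixed by $\xi^T\xi=0$, and Eq. (20) shows that $x_1>0$ whenever $\xi_1\ne0$. Thus $\theta$ ranges over a dense set of directions orthogonal to $v_1$, and $|\theta_\ell|^2$ approaches both $0$ and $1-q_1$.

For electrons Eq. (29) gives

$$0.11\lesssim\bar B_e\lesssim0.22\quad\text{(NH)},\qquad0.33\lesssim\bar B_e\lesssim0.65\quad\text{(IH)}.\tag{30}$$

These intervals are disjoint, and they hold for every complex $O$ with $x_1>0$ and for all CP phases.

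The separation persists for small $m_1>0$. Let $\eta=v_1^\dagger Ev_1$, which is the sum of $p_1$ over the three states. Closure in Eq. (23) gives $p_1\le m_1/x+m_1/m_2$. With Eq. (22), this implies

$$\eta\le m_1/x_1+5m_1/m_2 .$$

The compression of $E$ to the plane orthogonal to $v_1$ has trace $3-\eta$, so its eigenvalues lie in $[1-\eta,\,2]$. For $\eta\le1$, the triangle inequality for the norm $\sqrt{y^\dagger Ey}$ gives

$$\sqrt{(1-\eta)(1-q_1)}-\sqrt{\eta q_1}\ \le\ \sqrt{3\bar B_\ell}\ \le\ \sqrt{2(1-q_1)}+\sqrt{\eta q_1}.\tag{31}$$

For $\eta\le0.02$ we find $\bar B_e<0.29$ for NH and $\bar B_e>0.30$ for IH.

## V. IMPLICATIONS FOR THE DISPLACED DECAYS

At $M=1$ TeV we have $\kappa=1.305$, and the proper decay length of $\Sigma^0_i$ is

$$L_i=0.151\ \text{mm}\times\frac{1\ \text{meV}}{x_i}.\tag{32}$$

It scales approximately as $M^{-2}$. For split triplets, Eq. (8) gives the attainable minima $x_1=m_1$, $x_2=(m_1+m_2)/2$ and $x_3=\sigma/3$, of which the first and last are known [9, 10]. For degenerate triplets we use Eq. (22). Table I lists the resulting limits.

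| | Split, NH | Split, IH | Degenerate, NH | Degenerate, IH |
|---|---|---|---|---|
| Maximum of $L_1$ | 151 mm | 151 mm | 151 mm | 151 mm |
| Minimum of $L_1$ | none | none | 3.0 μm | 3.0 μm |
| Maximum of $L_2$ | 35 μm | 6.1 μm | 18 μm | 3.1 μm |
| Maximum of $L_3$ | 7.7 μm | 4.6 μm | 3.0 μm | 3.0 μm |

*Table I. Sharp limits from Eq. (2) on the decay lengths $L_1\ge L_2\ge L_3$ of three neutral states with masses near 1 TeV, for $m_1=10^{-6}$ eV. The first row scales as $1/m_1$.*

At the same benchmark, the scan in [6] reported lengths from about $10^{-11}$ mm up to 171–184 mm. With a unitary $U$, Eq. (6) puts the upper end at 151 mm, independently of the mixing angles. Very short lengths do occur, but in the degenerate model at most two of the three states can have them.

Eq. (8) also correlates the lifetimes. Suppose one triplet is displaced, with $x_1<1$ meV. For IH we then have $x_2>48$ meV and $x_3-x_2<1.8$ meV. The other two triplets must therefore have equal $\Gamma_i/\kappa(M_i)$ to within 4%. A larger difference would exclude IH with three triplets.

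More generally, the three right sides of Eq. (7) increase with $m_1$ at fixed mass-squared splittings. Measured widths of split triplets therefore give an upper limit on $m_1$. Since Eq. (7) is also sufficient, the widths alone cannot give a stronger one.

## VI. IMPLICATIONS FOR THE COLLIDER SEARCHES

### A. LHC bounds

The mass limits depend strongly on flavor. The reinterpretation in [7] finds about 1110 GeV for three degenerate triplets with democratic decays, and limits as weak as 435 GeV for a single triplet decaying mainly to $\tau$ flavor. We have used 1 TeV only for comparison with [6].

Our results show when such flavor patterns occur. For exactly degenerate triplets with real $O$, we have $x_i=m_i$, and Eq. (28) gives exactly democratic average fractions. For complex $O$, at least one third of the neutral decays still carry $e$ or $\mu$ flavor.

For a triplet that decays to a single flavor, the lengths (23) must close at $p=q$. When $m_1\ll q_1m_2$, this forces $x\simeq m_1/q_1$. For a very light lowest neutrino such a triplet is displaced, and limits that assume prompt decays do not apply directly.

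### B. Limits on the mixing angles

Precision and flavor data constrain $\tilde\epsilon=V^*V^T$. This matrix is positive semidefinite with trace $\sum_ix_i/M_i$, so its off-diagonal entries are at most half of that trace in modulus. The strongest limits quoted in [6–8] are on $|\tilde\epsilon_{e\mu}|$ and are a few times $10^{-7}$.

All of these constraints therefore hold automatically when $\sum_ix_i/M_i\le10^{-7}$. At 1 TeV this means $T\le10^5$ eV, six orders of magnitude above the floor $T=\sigma$. Throughout that range the regions of Sec. III remain exact after these constraints are imposed. Above it they remain necessary conditions, and the upper end is set by the global fit [8], which we do not improve.

## VII. CONCLUSIONS

We have derived sharp boundaries for the mixings in the type-III seesaw. Eq. (7) is the complete allowed region for the total mixings of three or more triplets. Eq. (12) is the exact floor for the flavor mixings, and Eqs. (25) and (26) give the largest flavor fractions. For three exactly degenerate triplets, Eq. (17) is the complete region for the neutral widths, and Eq. (21) recovers the orthogonal matrix from them. In that model the average electron fraction separates the two hierarchies when the lightest neutrino is sufficiently light.

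The results use the leading-order, tree-level seesaw relation. For exactly three triplets we have determined the lower boundary and the largest fractions of the region of $(d_e,d_\mu,d_\tau)$, but not its full shape. Since the algebra relies only on Eq. (2), the bounds on the mixings apply equally to the type-I seesaw, where the $x_i$ are the washout masses of leptogenesis.
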